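# The discrepancy of the Prefer-same and Prefer-opposite de Bruijn sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrepancy of a binary sequence is the largest difference between the numbers of 0s and 1s in any of its substrings. Cooper and Heitsch [*Discrete Mathematics* 310 (2010)] showed that it is exponential in $n$ for the classical greedy de Bruijn sequence of order $n$. Gabric and Sawada conjectured that it is only $\Theta(n^2)$ for the greedy Prefer-same and Prefer-opposite sequences. We prove both conjectures in a sharp form. The Prefer-same sequence has discrepancy $n^2/2-n^{3/2}+O(n)$, and the Prefer-opposite sequence has discrepancy exactly $\lfloor n^2/2\rfloor-3n+7$ for all $n\ge10$. We also show that the order of growth is $n^2$ over every fixed alphabet. The proofs use the cycles of the pure run-length register, which Sala, Sawada and Alhakim used to generate the binary sequences efficiently.

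## 1 Introduction

A *de Bruijn sequence* of order $n$ over $\mathbb Z_k$ is a cyclic sequence in which each string of length $n$ occurs exactly once. All symbols are equally frequent in the whole sequence, but they need not be in its substrings. The *discrepancy* $\operatorname{disc}(\mathcal D)$ of a cyclic sequence $\mathcal D$ is the maximum of $|u|_a-|u|_b$ over all substrings $u$ and symbols $a,b$. Here $|u|_a$ counts the occurrences of $a$ in $u$.

A de Bruijn sequence has discrepancy at least $n$, and this can be attained when $k=2$ [4]. Martin's greedy Prefer-1 sequence [13] is far from this bound. Cooper and Heitsch [5] proved that its complement, and hence the sequence itself, has discrepancy $\Theta(2^n\log n/n)$.

The other two classical greedy constructions are Prefer-same [6, 3] and Prefer-opposite [1]. We describe them together for all $k\ge2$ and $n\ge3$; see [2] for nonbinary versions.

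> **Prefer-same ($\epsilon=0$) and Prefer-opposite ($\epsilon=1$) constructions**
>
> 1. Start from the seed of length $n-1$ that ends with $1-\epsilon$ and in which each symbol is its predecessor plus $\epsilon-1$.
> 2. If the last symbol is $x$, append the first of $x+\epsilon,\ x+\epsilon+1,\ \ldots,\ x+\epsilon+k-1$ that gives a new substring of length $n$. Continue until none does.
> 3. Delete the seed.
> 4. If $\epsilon=1$, then for each $a\ne0$ lengthen one run $a^{n-1}$ to $a^n$.

Denote the results by $\mathcal S_{k,n}$ and $\mathcal O_{k,n}$, or by $\mathcal S_n$ and $\mathcal O_n$ when $k=2$. For example,
$$\mathcal S_4=1110000110100101,\qquad \mathcal O_4=1010011011110000.$$
The binary sequences are those of [15] rotated by one position, which does not affect the discrepancy.

Gabric and Sawada [9] computed the discrepancies of $\mathcal S_n$ and $\mathcal O_n$ for $n$ up to 30 and conjectured that both are $\Theta(n^2)$. They also observed that their values for $\mathcal O_n$ fit the formula in Theorem 2 below. To our knowledge, no polynomial upper bound had been proved for either sequence. Our main results settle these conjectures.

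> **Theorem 1.** $\operatorname{disc}(\mathcal S_n)=\tfrac12n^2-n^{3/2}+O(n)$.

> **Theorem 2.** For all $n\ge10$,
> $$\operatorname{disc}(\mathcal O_n)=\Big\lfloor\frac{(n-2)^2}4\Big\rfloor+\Big\lfloor\frac{(n-4)^2}4\Big\rfloor+2=\Big\lfloor\frac{n^2}2\Big\rfloor-3n+7.$$

> **Theorem 3.** For every $k\ge2$, both $\mathcal S_{k,n}$ and $\mathcal O_{k,n}$ have discrepancy at most $2n^2$. For fixed $k$, both have discrepancy at least $n^2/4-O(n)$.

The key idea is due to Sala, Sawada and Alhakim [15]. They showed that $\mathcal S_n$ and $\mathcal O_n$ arise by joining, along a tree, the cycles of the register with feedback function $w_1\oplus w_2\oplus w_n$. They used the tree to obtain efficient successor rules. We use a different property of it:

> The cycles strictly below a given cycle contain all symbols equally often.

Hence the imbalance of an exponentially long prefix comes from a few short cycles next to one path of the tree, and their contributions can be calculated.

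To handle all alphabets at once, we describe the tree by a recursion in place of the cycle representatives of [15]. We prove every property of it that we need. The connection between these sequences and the Prefer-1 sequence, through differences of consecutive symbols, was found by Rubin and Weiss [14] and extended in [11, 2].

**Outline of paper.** Section 2 introduces rank words and a tree of necklaces. Section 3 describes the greedy sequences by cycle joining. Section 4 analyzes their prefixes and proves Theorem 3. Sections 5 and 6 prove Theorems 1 and 2. Two technical proofs are postponed to Sections 7 and 8, and Section 9 lists open questions.

**Applications.** De Bruijn sequences serve as pseudo-random strings, often with only part of a period in use. The discrepancy bounds the bias of every such part. By Theorem 3, the symbol frequencies are asymptotically equal in any segment of $\mathcal S_{k,n}$ or $\mathcal O_{k,n}$ whose length grows faster than $n^2$.

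## 2 Rank words and necklaces

Throughout, $N=n-1$. The *rank* of a step from a symbol $x$ to a symbol $y$ is the number $r\in\{0,\ldots,k-1\}$ with
$$y\equiv x+\epsilon-1-r\pmod k.$$
Thus the greedy construction tries the ranks in decreasing order. The *rank word* of a string lists the ranks of its steps. It is a relabelling of Lempel's difference map [12]. A string is determined by its rank word and any one of its symbols.

Let $\delta=\delta_1\cdots\delta_N$ be a rank word. Its *level* $\|\delta\|$ is the integer sum of its letters. If $\delta_i<k-1$, then $\delta^{+i}$ denotes $\delta$ with its $i$th letter increased by one. Words are compared lexicographically, and a *necklace* is a word that is **largest** among its rotations.

For a necklace $\delta\ne0^N$, let $j(\delta)$ be the position of its last nonzero letter. Decreasing that letter by one gives the *parent* $\operatorname{par}(\delta)$. Set $j(0^N)=1$. This parent rule is familiar from successor rules for Martin's sequence [7, 10].

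**Lemma 4.** *Let $\delta\ne0^N$ be a necklace with parent $\pi$.*

1. *If one letter of $\delta$ is decreased by one, then every rotation of the result is at most $\pi$. In particular, $\pi$ is a necklace.*
2. *If $\delta'<\delta$ is a necklace of the same level, then $\operatorname{par}(\delta')\le\pi$.*
3. *Either $\pi=0^N$ or $\pi$ is aperiodic.*

*Proof.* Write $\delta=\beta r0^v$ with $r>0$. A word strictly between $\pi$ and $\delta$ begins with $\beta r$ or $\beta(r-1)$, so its level exceeds $\|\pi\|$. Hence every word of level $\|\pi\|$ that is less than $\delta$ is at most $\pi$. The words in items 1 and 2 have that level and are less than $\delta$, which proves both items.

Suppose $\pi\ne0^N$ has a period $d<N$ dividing $N$. Then $j=j(\delta)\ge j(\pi)>N-d\ge d$. So $\pi^{+(j-d)}$ is a rotation of $\delta=\pi^{+j}$ that is larger than $\delta$, a contradiction. ∎

The necklaces therefore form a tree rooted at $0^N$. The children of $\delta$ are those words $\delta^{+i}$ with $j(\delta)\le i\le N$ that are necklaces.

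## 3 The pure run-length register and the greedy sequences

We regard a string of length $n$ as an *edge* of the de Bruijn graph, directed from its prefix of length $N$ to its suffix of length $N$. Its *label* is its last symbol, and its *rank* is the rank of its last step. If an edge $\omega$ has rank less than $k-1$, let $\omega^\uparrow$ be the edge with the same initial vertex and with rank one higher. A set of edges is *balanced* if all labels occur equally often in it.

### 3.1 The pure run-length register (PRR)

Define a permutation of the edges by
$$\mathrm{PRR}(w_1w_2\cdots w_n)=w_2\cdots w_n(w_n+w_2-w_1).$$
For $k=2$ this is the register of [15]. A *cycle* will always mean a cycle of this permutation. Each cycle is a closed trail in the de Bruijn graph.

The PRR rotates the rank word by one position. So the rank words on a cycle are the rotations of one necklace $\delta$, and we say that the cycle and its edges lie *over* $\delta$. Write $\omega+a$ for the *translate* obtained by adding $a$ to every symbol of $\omega$, and put
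$$c(\delta)=N(\epsilon-1)-\|\delta\|\pmod k.$$

**Observation 5.** *Let $\delta$ be a necklace.*

1. *The cycles over $\delta$ are the translates of any one of them.*
2. *The set of all edges over $\delta$ is balanced, and each label occurs in it at most $N$ times.*
3. *If $\omega$ lies over $\delta$, then $\mathrm{PRR}^N(\omega)=\omega+c(\delta)$.*

Items 1 and 2 hold because the edges with a given rank word are the $k$ translates of one edge. For item 3, note that $\mathrm{PRR}^N(\omega)$ has the same rank word as $\omega$ and begins with $w_n=w_1+c(\delta)$.

Fix $s_0=1-\epsilon$. Given a necklace $\delta$, let $s_0s_1\cdots s_N$ be the string with rank word $\delta$. Extend it in both directions by $s_{i+N}=s_i+c(\delta)$, and put
$$\eta_i(\delta)=s_{i-N}\cdots s_i.$$
These are consecutive edges of one cycle. The edge $\eta_i(\delta)$ has label $s_i$ and rank $\delta_i$, where positions in $\delta$ are read modulo $N$. The rank word of $\eta_i(\delta)^\uparrow$ is a rotation of $\delta^{+i}$. If $1\le i\le N$ and $\delta^{+i}$ is a child of $\delta$, then
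$$\eta_i(\delta)^\uparrow=\eta_i(\delta^{+i}).\tag{1}$$

### 3.2 Joining the cycles

Initially no cycle is marked. We run the following procedure on $\eta_1(0^N)$, the edge of rank 0 that leaves the seed.

> **procedure** Visit($\omega$)
>
> 1. Mark the cycle containing $\omega$.
> 2. For $\eta=\omega,\mathrm{PRR}(\omega),\mathrm{PRR}^2(\omega),\ldots$, going once around the cycle:
>    - if $\eta^\uparrow$ exists and its cycle is unmarked, call Visit($\eta^\uparrow$);
>    - output $\eta$.

Since $\eta$ and $\eta^\uparrow$ have the same initial vertex, each call outputs a closed trail. The first cycle marked over a necklace is *primary*, and the others are *secondary*. We use the same terms for the calls that mark them.

**Proposition 6.** *Every necklace $\delta$ has a primary call, and this call begins at $\eta_{j(\delta)}(\delta)$. Moreover:*

1. *It makes the primary call for each child $\delta^{+i}$ at the edge $\eta_i(\delta)$. All its other direct calls are secondary calls over children of $\delta$.*
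2. *Apart from its own cycle, the cycles marked while it runs are exactly the cycles over the proper descendants of $\delta$.*
3. *A secondary call makes no further calls.*

This proposition is proved in Section 7.

**Theorem 7.** *The labels output by Visit$(\eta_1(0^N))$ form the sequence produced by Steps 1–3 of the greedy construction. Every edge is output, except for the loops $a^n$ with $a\ne0$ when $\epsilon=1$.*

*Proof.* Suppose $\eta$ is being output and $\eta^\uparrow$ exists. The cycle of $\eta^\uparrow$ is marked. Its level is higher than that of every running call, so its call has returned. Thus $\eta^\uparrow$ has already been output.

It follows that the trail always leaves a vertex by the unused edge of highest rank, which is the greedy rule. The trail ends at the seed. All edges leaving the seed have then been used, since the edge of rank 0 has, so the greedy construction stops there too.

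By Proposition 6, every edge of positive level is output. The $k$ edges of level 0 form one cycle if $\epsilon=0$, and they are the $k$ loops if $\epsilon=1$. ∎

> **Example 1.** Let $k=2$ and $n=5$. The root $0000$ has the child $1000$, whose children are $1100$ and $1010$. Below $1100$ lie $1110$ and then $1111$. With one pair of brackets for each call, $\mathcal S_5$ is
> $$[\ [1\ [1\ [1\ [1]\ 0000\ [0]\ 111]\ 011]\ 0\ [0110]\ 100\ [0100]\ 101]\ 01].$$
> The calls $[0]$ and $[0100]$ are secondary.

## 4 The imbalance of a prefix

At any moment, the running calls are the primary calls along a path from $0^N$ to some necklace $\delta$, possibly followed by one secondary call. We say that $\delta$ is *current*. Let $j=j(\delta)$, and let the symbols $s_i$ be those of $\delta$.

For $1\le i\le N$, put $\delta[i]=\delta_1\cdots\delta_i0^{N-i}$. This is $\delta$ or one of its ancestors. If $\delta_i<k-1$, let $C_i$ be the cycle containing $\eta_i(\delta[i])^\uparrow$. Equivalently, $C_i$ contains the string with first symbol $s_0$ and rank word $\delta[i]^{+i}$.

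Call the index $i$ *active* if the primary call for $\delta[i]$ makes a call to $C_i$ at index $i$. By Proposition 6, $i$ is active whenever $\delta[i]^{+i}$ is a necklace.

**Lemma 8.** *When $\delta$ is current, the edges output so far consist of:*

1. *edges of the running primary cycles, with labels $s_1,s_2,\ldots$ in this order, of which the first $j-1$ come from proper ancestors of $\delta$;*
2. *the cycles $C_i$ for the active indices reached so far, and any cycles called directly by the primary call for $\delta$ at indices beyond $N$, where the last of all these cycles may be unfinished;*
3. *a balanced set.*

*The cycles in item 2 lie over at most $N$ necklaces.*

*Proof.* Let $\pi$ be a proper ancestor of $\delta$, and let $\pi'$ be its child on the path to $\delta$. The call for $\pi$ has output its own edges $\eta_i(\pi)$ for $j(\pi)\le i<j(\pi')$. For these $i$ we have $\pi=\delta[i]$, and the label is $s_i$. This accounts for items 1 and 2.

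Every other edge was output strictly below a finished primary call from item 2. These edges form a balanced set by Proposition 6(2) and Observation 5(2).

Finally, a cycle called at an index beyond $N$ lies over a child of $\delta$. The primary cycle of that child is one of $C_j,\ldots,C_N$. ∎

### 4.1 Arbitrary alphabets

*Proof of Theorem 3.* Fix two symbols and consider the difference of their counts in a prefix. By Observation 5(2), item 1 of Lemma 8 contributes at most $(N-1)+N$ in absolute value, and item 2 contributes at most $N^2$. Step 4 of the construction contributes at most 1. The total is less than $n^2$. Since the whole sequence is balanced, the value for a cyclic substring is a difference of two prefix values. This proves the upper bound.

For the lower bound on $\mathcal S_{k,n}$, let $N$ be large. Choose $a\equiv N+1\pmod k$ with $N/2<a\le N/2+k$, and take $\delta=(k-1)^a0^{N-a}$. No index $i\le a$ is active.

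For $a<i<N$, the word $\delta^{+i}$ is an aperiodic necklace with $c(\delta^{+i})=0$. So $i$ is active and $C_i$ has $N$ edges. Its labels are $a$ copies of 1 and at most two stretches of consecutive decreasing residues. Hence 1 outnumbers 0 on $C_i$ by at least $a-2$. When $s_{N-1}$ is output, the excess of 1s over 0s is therefore at least
$$(a-2)(N-a-1)=n^2/4-O(n).\tag{2}$$

For $\mathcal O_{k,n}$ with $k\ge3$, take $\delta=(k-1)0^{N-1}$, so that $s_1\cdots s_N=1^N$. For $2\le i\le N$, the word $\delta^{+i}$ is an aperiodic necklace, and $C_i$ has labels $1^{i-1}0^{N-i+1}$. When $s_N$ is output, 0 outnumbers 2 by at least $\binom N2-1$. The case $k=2$ follows from Theorem 2. ∎

### 4.2 The binary alphabet

In the rest of this section, and in Sections 5, 6 and 8, let $k=2$. Give the symbols 1 and 0 the signs $+1$ and $-1$. The *height* of a prefix is the sum of its signs, and the *weight* of a cycle is the sum of the signs of its labels. The discrepancy is the largest height minus the smallest.

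Call a rank word *even* or *odd* according as its value of $c$ is 0 or 1. A necklace and its parent have opposite parity. Observation 5 gives the following.

- Over an odd necklace there is one cycle. It is its own complement, so it has weight 0. It has at most $2N$ edges.
- A cycle over an even necklace has a length $L$ dividing $N$. Its weight is $L/N$ times the sum of any $N$ consecutive signs along it.

For the current necklace $\delta$, let $\sigma_i$ be the sign of $s_i$, and let $B_i=\sigma_1+\cdots+\sigma_i$. Let $w_i$ be the weight of $C_i$ if $i$ is active, and 0 otherwise. The next lemma ignores the symbol inserted in Step 4.

**Lemma 9.** *Let $\delta\ne0^N$. The primary call for $\delta$ makes calls only at indices $i\in[j,N]$ and, if $\delta$ is odd, at indices $N+i$ with $i\in[j,N]$ active. A call at $N+i$ goes to the complement $\overline{C_i}$.*

*Consequently, the height just after this primary call outputs $s_i$ is*
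$$B_i+\sum_{l\in I}w_l.$$
*Here $I=\{1,\ldots,i\}$ if $i\le N$. After index $N$, each call at an index $N+l$ removes $l$ from $I$.*

*Proof.* For $i<j$, the word $\delta^{+i}$, if defined, is larger than every child of $\delta$, so it is not a rotation of one. Together with the cycle lengths above, this restricts the calls to the two stated ranges.

For odd $\delta$, the edge $\eta_{N+i}(\delta)$ is the complement of $\eta_i(\delta)$, so the cycle met at $N+i$ is $\overline{C_i}$. Suppose it is called there. Then $C_i$ lies over a child of $\delta$, so it can only have been marked by a direct call from the primary call for $\delta$. If $i$ were inactive, then $C_i=C_l$ for some $j\le l<i$. But then $\overline{C_i}$ would have been marked by index $N+l$, a contradiction.

The height formula now follows from Lemma 8. ∎

## 5 The discrepancy of $\mathcal S_n$

Here $\sigma_0=+1$. A step of rank 1 keeps the sign, and a step of rank 0 reverses it. For a necklace $\delta\ne0^N$, define
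$$X_i=\sum_{l=1}^i\delta_l\sigma_l=\sum_{l=1}^i\frac{\sigma_{l-1}+\sigma_l}2.$$
For any even rank word, the signs at positions 0 and $N$ agree, so its value of $X_N$ is the sum of its signs at positions $1,\ldots,N$. If $\delta_i=0$, then the value of $X_N$ for the word $\delta[i]^{+i}$ is $X_i\pm1$. Hence $w_i=0$ when $\delta_i=1$, and
$$w_i=\lambda_i(X_i\pm1)\quad\text{with }0\le\lambda_i\le1\qquad\text{when }\delta_i=0.\tag{3}$$
Moreover, $\lambda_i=1$ if $\delta[i]^{+i}$ is an even aperiodic necklace.

The walk $X_i$ starts by rising along a longest run of 1s in $\delta$, which makes it costly for the walk to become negative. This is the source of the term $n^{3/2}$.

**Lemma 10.** *For every necklace $\delta\ne0^N$,*
$$\sum_{i:\,\delta_i=0}\max(0,-X_i)\ \le\ \tfrac14N^2-N^{3/2}+\tfrac94N.$$

*Proof.* Let $D=\max_i(-X_i)$. The right side is nonnegative, so assume $D\ge1$. Let $a$ be the length of the initial run of 1s in $\delta$. No run of 1s is longer, because $\delta$ is a necklace.

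The walk moves by one at each 1 of $\delta$ and stays put at each 0. It rises to $a$ and later reaches $-D$, so $\delta$ has at most $N-2a-D$ zeros.

The walk is monotone along each run of 1s, and each 0 reverses the direction. Thus at least two zeros separate any two falling runs. For $1\le d\le D$, getting from $a$ to $-d$ takes at least $1+d/a$ falling runs. So at least $2d/a$ zeros occur before the walk first reaches $-d$, and
$$\#\{i:\delta_i=0,\ X_i\le-d\}\le N-2a-D-2d/a.$$
Summing over $d$ and applying the AM–GM inequality, the sum in the lemma is at most
$$D(N-D)-D(2a+D/a)\le D(N-D)-(2D)^{3/2}.$$

Put $x=2D-N$. Then $D(N-D)=(N^2-x^2)/4$, and convexity gives $(2D)^{3/2}\ge N^{3/2}+\frac32\sqrt N\,x$. The lemma follows from $-x^2/4-\frac32\sqrt N\,x\le\frac94N$. ∎

*Proof of Theorem 1.* While $0^N$ is current, the height is $O(N)$ by Lemma 8, since the root has only one child. At any other time, an unfinished cycle has at most $2N$ edges and $B_i=O(N)$. So by Lemma 9 and (3), the height is
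$$\sum_{i\in I:\ \delta_i=0}\lambda_iX_i+O(N)\tag{4}$$
for the current necklace $\delta$ and some $I\subseteq\{1,\ldots,N\}$.

The sum in (4) has at most $N-\|\delta\|$ terms, each at most $\|\delta\|$. It is therefore at most $N^2/4$. Together with (2), this shows that the largest height is $N^2/4+O(N)$.

By Lemma 10, every height is at least $-N^2/4+N^{3/2}-O(N)$. To attain this bound for large $N$, let
$$b=2\lceil\sqrt N/4\rceil,\qquad g=\lfloor N/(2b)\rfloor,$$
and choose $a\in\{b+2,b+3\}$ so that $N-a$ is odd. Take the necklace
$$\delta=1^a\,0\,(1^b00)^g\,0\cdots0$$
of length $N$.

Suppose $i<N$ and $\delta_i=0$. The word $\delta[i]^{+i}$ begins with at least $a$ ones and ends with 0. Its other runs of 1s have length at most $b+1<a$, so it is an aperiodic necklace. Its level is congruent to $a+1\equiv N\pmod 2$, so it is even. Thus $\lambda_i=1$.

Put $D=gb-a$. Up to $O(N)$, the height just after $s_N$ is
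$$\sum_{i:\,\delta_i=0}X_i=a+2\sum_{l=1}^g(a-lb)-D(N-D-2a-2g-1).$$
We have $a,b=\frac12\sqrt N+O(1)$, $g=\sqrt N+O(1)$ and $D=N/2+O(\sqrt N)$. Hence this sum equals
$$-bg^2-D(N-D)+D(2a+2g)+O(N)=-\tfrac14N^2+N^{3/2}+O(N).$$
The discrepancy is therefore $N^2/2-N^{3/2}+O(N)$, and $N=n-1$. ∎

## 6 The discrepancy of $\mathcal O_n$

Here $\sigma_0=-1$. A step of rank 1 reverses the sign, and a necklace is odd exactly when its level is odd.

Apart from the root loop, every cycle over an even necklace that Visit marks is called directly by the cycle over an odd necklace $\delta$. We say that the heights at its edges, and the heights at the edges of the cycle over $\delta$, *belong* to $\delta$.

A call made by an even cycle outputs one odd cycle and a balanced set, so it does not change the height. We may therefore ignore such calls when computing the heights that belong to $\delta$. Put
$$K=\Big\lfloor\frac{(N-1)^2}4\Big\rfloor,\qquad H=\Big\lfloor\frac{(N-3)^2}4\Big\rfloor+2.$$

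**Proposition 11.** *Let $N\ge6$. Every height that belongs to an odd necklace of level at least 3 lies in $[-K,H]$. The height $H$ occurs for the necklace $1110^{N-3}$.*

This proposition is proved in Section 8.

*Proof of Theorem 2.* The only odd necklace not covered by Proposition 11 is $\delta=10^{N-1}$, for which $s_1\cdots s_N=1^N$.

For $1\le t\le N-1$, the cycle $C_{t+1}$ has labels $0^{N-t}1^t$, starting from its point of entry. These cycles are distinct and lie over children of $\delta$, so all of them are called. The lowest height on $C_{t+1}$ comes at the end of its 0s and equals
$$t+\sum_{u<t}(2u-N)-(N-t)=-t(N-1-t).$$
The minimum over $t$ is $-K$. From this lowest point the height rises by $t+1$, ending with the output of $s_{t+1}$. So none of these heights exceeds $N$, and the height just after $s_N$ is $N$.

The trail enters the vertex $1^N$ only at this point, so Step 4 inserts its symbol here and gives height $N+1$. The cycles $C_2,\ldots,C_N$ are closed under complementation, so no further calls are made. The rest of the sequence is $0^n$. In particular, the insertion does not affect any height in Proposition 11.

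Thus the smallest height is $-K$ and the largest is $\max(H,N+1)$. For $N\ge9$ the latter is $H$, and the discrepancy is $K+H$. ∎

## 7 Proof of Proposition 6

In this section $k$ is arbitrary. Say that a call Visit$(\eta_{j(\delta)}(\delta))$ is *good* if the following hold when it starts.

- **(G1)** No cycle over $\delta$ or over a descendant of $\delta$ is marked.
- **(G2)** For every necklace $\alpha>\delta$ of the same level as $\delta$, all cycles over the proper descendants of $\alpha$ are marked.

The initial call is good, and a good call is primary by (G1). It suffices to prove the following claim.

> A good call satisfies items 1 and 2 of the proposition. Its direct primary calls are good, and its direct secondary calls make no further calls.

We use downward induction on the level. Consider a good call for $\delta$, and let $j=j(\delta)$.

**Only cycles over children are called.** If $\eta$ lies over $\delta$ and $\eta^\uparrow$ lies over $\gamma$, then $\operatorname{par}(\gamma)\ge\delta$ by Lemma 4(1). If the inequality is strict, the cycle of $\eta^\uparrow$ is already marked by (G2). This also proves the claim when $\delta$ has no children.

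**Each child is first met at the stated edge.** Let $\gamma=\delta^{+l}$ be a child. If $\delta=0^N$, then $l=j=1$. Otherwise $\delta$ is aperiodic by Lemma 4(3), so its cycle has at least $N$ edges. In both cases the loop reaches index $l$.

For $j\le i<l$, the word $\delta^{+i}$, if defined, is larger than $\gamma$ and so is not a rotation of $\gamma$. Thus $\gamma$ is first met at index $l$. By (1), the call made there is Visit$(\eta_l(\gamma))$, and $l=j(\gamma)$. In particular, the children are first met in decreasing order.

**The direct calls behave as claimed.** We treat them in the order in which they are made. Consider the first call over a child $\gamma$. By induction, the earlier direct calls have marked only cycles over larger children and their descendants. So (G1) holds for $\gamma$.

Let $\alpha>\gamma$ have the same level as $\gamma$. By Lemma 4(2), either $\operatorname{par}(\alpha)>\delta$ or $\alpha$ is a larger child of $\delta$. In the first case, the cycles over the proper descendants of $\alpha$ are marked by (G2) for $\delta$. In the second case, they were marked during the good call for $\alpha$. Hence the call for $\gamma$ is good, and the induction hypothesis applies to it.

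Now consider a later call over $\gamma$. By Lemma 4(1), every cycle that it tests lies over a necklace whose parent is at least $\gamma$. All such cycles were marked by the time the good call for $\gamma$ returned. So this call makes no further calls.

**Every cycle over a child is marked.** Let $\gamma=\delta^{+l}$ be a child. By Observation 5(3), the cycle being traversed contains $\eta_l(\delta)+a\,c(\delta)$ for every integer $a$. So when the call for $\delta$ returns, the cycle containing
$$\eta_l(\gamma)+a\,c(\delta)+b\,c(\gamma)$$
is marked for all integers $a$ and $b$. Since $c(\delta)-c(\gamma)=1$, these edges include every translate of $\eta_l(\gamma)$. By Observation 5(1), all cycles over $\gamma$ are marked. Together with the induction hypothesis for the children, this proves item 2 and completes the proof of the claim. ∎

## 8 Proof of Proposition 11

Let $\delta$ be an odd necklace of level $m\ge3$, and write $\delta=10^{r_1-1}\cdots10^{r_m-1}$. The runs of $\sigma_1\cdots\sigma_N$ have lengths $r_1,\ldots,r_m$, and the first and last runs are positive. Since $\delta$ is a necklace, $r_1$ is the smallest run length.

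Let $z$ be the number of minus signs in $\sigma_1\cdots\sigma_N$. Then $1\le z\le N-2r_1$. A substring either contains a minus sign or lies within one run, so
$$\text{every substring of }\sigma_1\cdots\sigma_N\text{ has its sum in }[-z,\,N-2].\tag{5}$$

If $\delta_i=0$, then $C_i$ carries the signs $\sigma_1\cdots\sigma_{i-1}$ followed by $N-i+1$ copies of $-\sigma_i$. When $\sigma_i=-1$, this cycle is odd and $w_i=0$. When $\sigma_i=+1$,
$$w_i=\lambda_i(2t_i-N),\qquad0\le\lambda_i\le1,$$
where $t_i$ is the number of plus signs in $\sigma_1\cdots\sigma_{i-1}$. These numbers $t_i$ are distinct and lie in $[1,N-z-1]$. None equals $r_1$, because $\sigma_{i-1}=\sigma_i=+1$.

Call a number *admissible* if it has the form
$$\Lambda=\sum_{1\le t\le N-3,\ t\ne r_1}\mu_t(2t-N)\qquad\text{with all }\mu_t\in[0,1].$$
For an integer $x\ge0$, the positive terms of $x+(x-2)+(x-4)+\cdots$ sum to $\lfloor(x+1)^2/4\rfloor$. Hence every admissible number satisfies
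$$-K+z\ \le\ -K+(N-2r_1)\ \le\ \Lambda\ \le\ \Big\lfloor\frac{(N-5)^2}4\Big\rfloor=H-(N-2).\tag{6}$$
By (5) and (6), an admissible number plus the sum of a substring of $\sigma_1\cdots\sigma_N$ lies in $[-K,H]$.

### 8.1 The necklace $1110^{N-3}$

We can have $t_i>N-3$ only if $z=1$. This forces $m=3$ and $r_1=r_2=1$, so $\delta=1110^{N-3}$. We examine this necklace first.

For $4\le i\le N$, the cycle $C_i$ has the $N$ labels $101^{i-3}0^{N-i+1}$, and $t_i=i-2$. These cycles have distinct weights. For $i<N$ they lie over the distinct aperiodic children $\delta^{+i}$, while $C_N=\overline{C_4}$. So all these indices are active, and their weights sum to 0.

Exactly $2N$ edges lie over each of these children, so $\overline{C_i}\ne C_i$. Therefore a call is made at index $N+i$ exactly when $5\le i\le N-1$.

In particular, whenever $w_N$ occurs in the sum of Lemma 9, so does $w_4=-w_N$, and the two terms cancel. It follows that **for every $\delta$ considered in this section, each sum $\sum_{l\in I}w_l$ that occurs in Lemma 9 is admissible.**

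To attain $H$, take $t=\lfloor N/2\rfloor$, which lies in $[3,N-3]$, and let $i=t+2$. The call at index $N+i$ starts at height
$$(N-1-t)+\sum_{u=3}^{t-1}(N-2u).$$
Its first $N-1-t$ signs are positive. After them, the height is
$$N-2+\sum_{u=3}^t(N-2u)=N-2+\Big\lfloor\frac{(N-5)^2}4\Big\rfloor=H.$$

### 8.2 The bounds

We return to a general $\delta$. There are three kinds of heights that belong to it.

**CASE 1: heights on the cycle over $\delta$.** By Lemma 9, such a height is $B_i+\Lambda$ with $\Lambda$ admissible. Since $\sigma_{l+N}=-\sigma_l$, the number $B_i$ is the sum of a prefix or a suffix of $\sigma_1\cdots\sigma_N$. So the height lies in $[-K,H]$.

For the other two cases, fix an active index $i$ with $j<i\le N$. Position $i$ lies in the last run. Put $b=N-i+1$ and $t=t_i=N-z-b$, and let $L$ be the length of $C_i$. From its point of entry, $C_i$ consists of $b$ minus signs followed by $\sigma_1\cdots\sigma_{L-b}$. Here $b<L$, because the cycle contains a plus sign.

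**CASE 2: heights on $C_i$, called at index $i$.** The call starts at height $\Lambda+t-z$, where $\Lambda=\sum_{l<i}w_l$. This height is covered by Case 1. The $b$ minus signs lower it to $\Lambda+(2t-N)$.

This number is admissible. For $t\le N-3$, the reason is that $t\ne r_1$ and $\Lambda$ involves only values smaller than $t$. For $t=N-2$, the number is the full sum $\sum_lw_l=0$ of Section 8.1. Each later height on $C_i$ is this number plus the sum of a prefix of $\sigma_1\cdots\sigma_N$. So all heights on $C_i$ lie in $[-K,H]$.

**CASE 3: heights on $\overline{C_i}$, called at index $N+i$.** We have $B_{N+i-1}=B_N-B_{i-1}=b$. So the call starts at height $b+\Lambda$ and ends at height $b+\Lambda'$, where $\Lambda$ and $\Lambda'=\Lambda-w_i$ are both admissible.

The height rises during the first $b$ steps. Each later height is $b+\Lambda'$ plus the sum of a substring of $\sigma_1\cdots\sigma_N$. Hence all these heights are at least $-K$.

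For the upper bound, first suppose $L=N$, so that $w_i=2t-N$. Since $\sigma_1=+1$ and $z\ge1$, every prefix of $\sigma_1\cdots\sigma_N$ has sum at least $1-z$. So each height on $\overline{C_i}$ is at most
$$\Lambda+2b+z-1=\Lambda'+N-z-1\le\Lambda'+N-2\le H.$$

Otherwise $L\le N/2$. The cycle $\overline{C_i}$ has at most $L-1$ plus signs, and $b\le L-1$. So each height is at most $\Lambda+2(L-1)\le\Lambda+N-2\le H$. ∎

## 9 Future work

Three questions are left open by these results.

**P1.** Theorem 1 determines $\operatorname{disc}(\mathcal S_n)$ up to $O(n)$. Is there a simple exact formula?

**P2.** For $k\ge3$, what are the leading constants in the discrepancies of $\mathcal S_{k,n}$ and $\mathcal O_{k,n}$?

**P3.** The experiments in [9] also indicate quadratic discrepancy for the lexicographic composition sequence of Fredricksen and Kessler [8], which is not treated here. A description of that sequence by the PRR is conjectured in [15]. Does it satisfy the estimate in Theorem 1?
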